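\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\tilde{r}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Short proofs for on-line Ramsey numbers of paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{on-line Ramsey number} $\rr(G,H)$ is the number of edges that Builder
must present to Painter, who colours each one as it arrives, to be sure of a red
$G$ or a blue $H$. Cyman, Dzido, Lapinskas and Lo determined
$\rr(P_3,P_{\ell+1})$ and $\rr(P_3,C_\ell)$, and found $\rr(P_4,P_{\ell+1})$ to
within an additive constant. We give short, self-contained proofs of these
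results. For $P_4$, one three-step strategy and a count of path ends yield the
exact value $\ceil{(7\ell+2)/5}$ for every $\ell\ge3$. The two earlier proofs of
this formula, by Bednarska-Bzd\c{e}ga and by Zhang and Zhang, need long case
analyses.
\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem~\cite{ramsey}, for any graphs $G$ and $H$ there is a graph
whose edges cannot be coloured red and blue without creating a red $G$ or a
blue~$H$. The smallest number of edges in such a graph is the \emph{size Ramsey
number} of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{size}.

We study an adaptive version of this parameter, due to Beck~\cite{beck} and to
Kurek and Ruci\'nski~\cite{rucinski}. The \emph{$\rr(G,H)$-game} takes place on
an infinite complete graph. A round consists of Builder selecting an edge and
Painter making it red or blue, and Builder has won once there is a red $G$ or a
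blue $H$. The least number of rounds in which he can guarantee a win is the
\emph{on-line Ramsey number} $\rr(G,H)$.

Much of the work on these numbers concerns paths. Let $P_s$ and $C_s$ denote the
path and the cycle with $s$ vertices. Grytczuk, Kierstead and
Pra{\l}at~\cite{grytczuk} showed that $\rr(P_{k+1},P_{\ell+1})\le 2k+2\ell-3$,
and Pra{\l}at~\cite{pralat} found small values by computer. For fixed $k\ge9$,
the ratio $\rr(P_{k+1},P_{\ell+1})/\ell$ tends to $5/3$, by results of
Bednarska-Bzd\c{e}ga~\cite{bednarska} and Mond and Portier~\cite{mond}. Our
subject is the work of Cyman, Dzido, Lapinskas and Lo~\cite{cdll}, beginning
with their general lower bound.

\begin{thm}\label{thm:lower}
Let $k\ge2$, and let $H$ be a graph with $\ell\ge1$ edges and maximum
degree~$\Delta$. Then
\[
\rr(P_{k+1},H)-\ell\ge
\begin{cases}
\ell/(2\Delta) & \text{if } k=2,\\
4\ell/(5\Delta) & \text{if } k=3,\\
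\ell/\Delta & \text{if } k\ge4.
\end{cases}
\]
If $k\ge4$ and $H$ is connected, then
$\rr(P_{k+1},H)-\ell\ge\ell/\Delta+k/2-2$.
\end{thm}

(The last bound is stated in~\cite{cdll} with $\min\{k/2-2,|H|-1\}$ in place of
$k/2-2$.) For $k=2$ they obtained the following exact values.

\begin{thm}\label{thm:P3}
We have $\rr(P_3,P_{\ell+1})=\ceil{5\ell/4}$ for $\ell\ge2$ and
$\rr(P_3,C_\ell)=\ceil{5\ell/4}$ for $\ell\ge5$. Moreover, $\rr(P_3,C_3)=5$ and
$\rr(P_3,C_4)=6$.
\end{thm}

For $k=3$ they proved that
$(7\ell+2)/5\le\rr(P_4,P_{\ell+1})\le(7\ell+52)/5$ whenever $\ell\ge3$, the
upper bound taking up a long appendix. They conjectured the following sharper
statement, which Bednarska-Bzd\c{e}ga~\cite{bednarska} and Zhang and
Zhang~\cite{zhang} confirmed independently.

\begin{thm}\label{thm:P4}
If $\ell\ge3$, then $\rr(P_4,P_{\ell+1})=\ceil{(7\ell+2)/5}$.
\end{thm}

The proof in~\cite{bednarska} is an induction over coloured graphs with four
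distinguished parts. The proof in~\cite{zhang} treats residues of $\ell$ modulo
$5$ separately, and assembles the path from twelve kinds of piece in the first
case alone. Both quote~\cite{pralat} for small~$\ell$.

We prove all three theorems from scratch. The lower bounds are the arguments
of~\cite{cdll} in condensed form, and our contribution lies in the upper bounds.
For Theorem~\ref{thm:P3}, one recursion handles paths and cycles together. For
Theorem~\ref{thm:P4}, we replace the lists of configurations by a single number,
the \emph{deficit}. Builder lowers it by five per red edge on average, and once
it is at most one he completes the blue path with forced moves. No small values
have to be checked separately.

Several ingredients come from earlier work. Growing a blue path until the first
red edge appears is used in~\cite{cdll}, and classifying the ends of blue paths
by the red paths that start there is used in~\cite{bednarska}. Building pieces
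first and joining them afterwards is the plan of~\cite{zhang}. Song, Wang and
Zhang~\cite{song} use a recursion like ours for a red $K_{1,3}$, and they also
open with a small star. Potential functions have been applied to Painter's side
of the game by Adamska and Adamski~\cite{adamska}.

After fixing notation in Section~\ref{sec:notation}, we prove the lower bounds
in Section~\ref{sec:lower}. Sections~\ref{sec:P3} and~\ref{sec:P4} complete the
proofs of Theorems~\ref{thm:P3} and~\ref{thm:P4} respectively.

\section{Notation and conventions}\label{sec:notation}

The number of vertices of a graph $G$ is $|G|$. An edge is \emph{uncovered} once
Builder has chosen it, and a vertex is \emph{new} while it meets no uncovered
edge. A \emph{red component} is a component of the graph of red edges; a vertex
with no red edge is a red component by itself.

When proving upper bounds we assume that Painter never completes a red $G$,
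since this only ends the game sooner. We say that Builder \emph{forces} an edge
if he chooses it at a time when colouring it red would complete a red $G$. Thus
forced edges are blue.

\section{General lower bounds}\label{sec:lower}

Following~\cite{cdll}, we let Painter keep the red graph a $P_{k+1}$-free
forest, using blue only when she has to.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Against this strategy the game ends with a blue $H$. Let $R$ be the forest
formed by the red edges at that time and let $\rho$ be their number, so that at
least $\ell+\rho$ rounds were played. Let $X$ be the set of endpoints of red
$P_k$'s, let $Y=V(R)\setminus X$, and put $W=2|X|+|Y|$.

Adding any blue edge to $R$ creates a cycle or a $P_{k+1}$. So a blue edge with
one vertex outside $R$ has its other vertex in $X$. Hence every blue edge meets
$X$ or lies inside $Y$, and $\ell\le\Delta W/2$.

Consider a component of $R$ with $j$ edges. If it has no $P_k$, it contributes
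$j+1\le2j$ to $W$. Otherwise $j\ge k-1$, its vertices in $X$ are leaves, and it
has at least $k-2$ non-leaves, so it contributes at most $2j+4-k$. Therefore $W$
is at most $4\rho$ if $k=2$, at most $5\rho/2$ if $k=3$, and at most $2\rho$ if
$k\ge4$. This gives the first three bounds.

Now let $k\ge4$ and let $H$ be connected. If $X\ne\emptyset$, then
$W\le2\rho+4-k$. The same holds if $X=\emptyset$ and a blue edge joins two
components of $R$, since these have $j\ge k-1$ edges between them and contribute
$j+2\le 2j+3-k$. In both cases $\rho\ge\ell/\Delta+k/2-2$. Otherwise the blue
$H$ lies within the vertex set of one component, and $\rho\ge|H|-1$. So either
the last bound holds or $\rr(P_{k+1},H)-\ell\ge|H|-1$. Painter can instead use
red in exactly the first $k-1$ rounds, so also $\rr(P_{k+1},H)-\ell\ge k-1$. As
$|H|\ge2\ell/\Delta$, the average of these two inequalities implies the last
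bound as well.
\end{proof}

\begin{prop}\label{prop:lower}
If $\ell\ge3$, then $\rr(P_4,P_{\ell+1})\ge(7\ell+2)/5$ and
$\rr(P_3,C_\ell)\ge\ell+2$.
\end{prop}

\begin{proof}
Take $k=3$ and $H=P_{\ell+1}$ above. Then $R$ is a non-empty union of stars, so
$Y\neq\emptyset$, and the blue path has at most $|Y|-1$ edges inside $Y$. Hence
$\ell\le W-1\le5\rho/2-1$, which gives the first bound.

For the second, Painter uses blue unless this completes a blue $C_\ell$. Builder
then needs two red edges, each joining the endpoints of a blue $P_\ell$. These
two paths are distinct, so there are at least $\ell$ blue edges.
\end{proof}

\section{Determining $\rr(P_3,P_{\ell+1})$ and $\rr(P_3,C_\ell)$}\label{sec:P3}

In these games Builder can force any edge which meets a red edge. Call a cycle
\emph{almost blue} if one of its edges is red and the rest are blue. Builder
will obtain such a cycle and then attach it to a shorter blue path.

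\begin{lem}\label{lem:almost}
Let $H$ be a path or a cycle with $\ell\ge2$ edges. Builder can obtain one of
the following:
\begin{enumerate}
\item a blue $H$ in $\ell$ rounds;
\item an almost blue $C_j$ in $j$ rounds, for some $3\le j\le|H|$.
\end{enumerate}
\end{lem}

\begin{proof}
Builder chooses the edges $x_0x_1,x_1x_2,\dots$ of a copy of $H$ in order. If
all are blue we have (i), so suppose he stops at the first red edge
$x_{i-1}x_i$. If $i=1$, he forces $x_0w$ and $wx_1$ for a new vertex $w$. If
$i\ge2$, he forces $x_ix_0$, unless $x_i=x_0$ already. In each case we
have~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P3}]
The lower bounds are given by Theorem~\ref{thm:lower} and
Proposition~\ref{prop:lower}.

We first show by induction that Builder obtains a blue $P_{\ell+1}$ within
$\ceil{5\ell/4}$ rounds for all $\ell\ge0$. This is trivial for $\ell=0$, and
for $\ell=1$ he chooses two adjacent edges. For $\ell\ge2$ we may assume that
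Lemma~\ref{lem:almost} gives an almost blue $C_j$, with red edge $uv$. If
$j=\ell+1$ he has won, and if $j=\ell$ he forces an edge from $v$ to a new
vertex. Either way he uses $\ell+1\le\ceil{5\ell/4}$ rounds. If $j<\ell$, he
uses the induction hypothesis to build a blue path $P$ on $\ell-j$ new vertices.
He then forces an edge from $u$ to an endpoint of $P$, and an edge from $v$ to a
new vertex. Since $j\ge3$, the number of rounds is at most
\begin{equation}\label{eq:P3}
j+\ceil{5(\ell-j-1)/4}+2=\ceil{(5\ell+3-j)/4}\le\ceil{5\ell/4}.
\end{equation}

Now let $\ell\ge4$ and apply Lemma~\ref{lem:almost} to $C_\ell$. Again we may
assume that (ii) holds. If $j<\ell$, Builder plays as before, except that his
last edge joins $v$ to the other endpoint of $P$ (the same one if $|P|=1$). This
closes a blue $C_\ell$, and \eqref{eq:P3} applies. If $j=\ell$, write the cycle
as $y_1\dots y_\ell y_1$ with $y_\ell y_1$ red. As in~\cite{cdll}, Builder
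forces $y_1y_3$ and $y_\ell y_2$, obtaining the blue cycle
$y_1y_3\dots y_\ell y_2y_1$ in $\ell+2$ rounds. So
$\rr(P_3,C_\ell)\le\max\{\ell+2,\ceil{5\ell/4}\}$, which is the required bound.

For $C_3$ we use the five-round strategy of~\cite{cdll}. Builder chooses $uv_1$,
$uv_2$ and $uv_3$, of which two, say the first two, are blue. Let $y=v_3$ if
$uv_3$ is blue, and let $y$ be new otherwise. Builder chooses $v_2y$. If it is
red, he forces $v_1v_2$. If it is blue, then $uy$ is blue already or can be
forced.
\end{proof}

\section{Determining $\rr(P_4,P_{\ell+1})$ for $\ell\ge3$}\label{sec:P4}

Put $n=\ell+1\ge4$ and $m=\ceil{2n/5}$, so that $n-1+m=\ceil{(7\ell+2)/5}$. It
is enough for Builder to obtain a blue $P_n$ which contains every blue edge,
while allowing at most $m$ red edges.

\begin{defn}
A \emph{position} consists of the uncovered edges and a set $V$ of $n$ vertices,
such that each red component is a path with at most two edges, and the blue
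edges lie inside $V$ and form vertex-disjoint paths. The components of the blue
graph on $V$, including single vertices, are called \emph{strands}. Every strand
has two \emph{ends}; a single vertex counts as both ends of its strand.

The \emph{weight} of a vertex is the number of edges in a longest red path
starting there, and an \emph{$i$-end} is an end of weight $i$. The
\emph{deficit} of the position is
\[
D=(\text{number of $0$-ends})-(\text{number of $2$-ends}).
\]
The position is \emph{tidy} if no red edge joins $1$-ends of different strands.
\end{defn}

Every edge that Builder chooses will join ends of different strands. He
\emph{finishes} when only one strand is left, and there are then exactly $n-1$
blue edges. He has two basic operations.
\begin{enumerate}
\item If ends of different strands lie in different red components and have
total weight at least $2$, he can force the edge between them. We say that he
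\emph{links} them.
\item He can \emph{discard} a strand which is a single vertex, replacing it in
$V$ by a new vertex from outside $V$. This takes no round. It increases $D$ by
$2$ if the discarded vertex has weight $1$.
\end{enumerate}
A $2$-end can be linked to any $0$-end of another strand. In a tidy position, a
$1$-end can be linked to any $1$-end of another strand. Links of these two kinds
leave $D$ unchanged, and all links preserve tidiness.

Initially $D=2n$. In Section~\ref{sub:finish} we show that Builder can finish
once $D$ is small, and in Section~\ref{sub:reduce} we show how he makes it
small.

\subsection{Finishing from a small deficit}\label{sub:finish}

\begin{lem}\label{lem:free}
From a tidy position with $D\le1$, Builder can finish with no further red edge.
\end{lem}

\begin{proof}
Builder first links $2$-ends to $0$-ends for as long as he can. At most one
$0$-end remains: if there is still a $2$-end then every $0$-end lies on its
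strand, and otherwise the number of $0$-ends is $D$. He then makes arbitrary
links until none is possible.

Suppose that two or more strands are left. Each has an end of positive weight.
As no link is possible, all ends of positive weight lie in one red component
$K$, and $K$ is a $P_3$ by tidiness. If there is a $0$-end, its strand contains
every $2$-end, so the only other strand is the middle vertex of $K$. If there is
no $0$-end, then all ends lie in $K$. Since $n\ge4$, one strand then has two
vertices of $K$ as its ends, and the only other strand is the third vertex. In
both cases there are exactly two strands, of which one is a single vertex and
the other has a $2$-end. Builder discards the single vertex and links the
$2$-end to its replacement.
\end{proof}

\begin{lem}\label{lem:one}
Consider a tidy position in which either $D\le3$, or $D=4$ and some strand has
two $1$-ends. Then Builder can finish with at most one further red edge.
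\end{lem}

\begin{proof}
By Lemma~\ref{lem:free} we may assume that $D\ge2$. Builder links $2$-ends to
$0$-ends for as long as he can. No $2$-end survives, since a position with a
$2$-end has at least three $0$-ends. So exactly $D$ ends have weight $0$. He
then links $1$-ends until at most one strand $A$ has a $1$-end. If $D=4$, he
saves a strand with two $1$-ends until last. The number of $1$-ends is even in
this case, so $A$ exists and has two $1$-ends.

If $D=4$, there are two strands besides $A$, and Builder chooses an edge $st$
between their ends. If it is red, he finishes by linking $s$ to one end of $A$
and $t$ to the other. If it is blue, then $D$ drops to $2$.

We may therefore assume that $D\in\{2,3\}$. Unless Builder has finished, there
are just two strands, $A$ and a strand with $0$-ends $s$ and $s'$. Let $a$ and
$a'$ be the ends of $A$, with $a$ on a red edge $az$. Builder chooses $as$, and
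has finished if it is blue. Otherwise $saz$ is a red path. If
$a'\notin\{a,z\}$, he forces $sa'$. If $a'=z$ and $s'\ne s$, he forces $zs'$. In
the remaining cases one strand is a single vertex, and the other has $s$ or $z$
as an end. He discards the single vertex and forces the edge from this end to
the replacement.
\end{proof}

The last paragraph is a variant of the joining lemma in the appendix
of~\cite{cdll}.

\subsection{Reducing the deficit}\label{sub:reduce}

Builder starts with a set $V$ of $n$ new vertices. Let $\rho$ be the current
number of red edges. Let $d$ be the deficit counted only over the vertices which
are not new, so that $D-d$ is twice the number of new vertices in $V$. Define
the \emph{surplus}
\[
\sigma=2n-5\rho-D.
\]
Initially $d=\sigma=0$. Builder plays in \emph{stages}, taking all new vertices
from $V$. A stage runs as follows.
\begin{enumerate}
\item[(S1)] Starting at a new vertex, he extends a blue path to one new vertex
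after another until Painter colours an edge red. Call this edge $cx$, where $c$
is the last vertex of the blue path.
\item[(S2)] If $c$ has no blue edge, he joins $c$ to a new vertex. If this edge
is red, the stage is over.
\item[(S3)] He chooses one more edge $ct$. If $d>0$ held at the start of the
stage, then $t$ is a $0$-end used in an earlier stage (an \emph{old} end).
Otherwise $t$ is new.
\end{enumerate}
The old end in (S3) exists by the definition of $d$. Each stage creates one new
red component, with at most two edges, so we always have a position. There are
five types of completed stage, shown in Table~\ref{tab:stages}.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c|c}
Type & Last edge & Red edges & Change in $d$ & Change in $\sigma$\\
\hline
A    & red, in (S2)       & $2$ & $-4$ & $0$\\
B    & $ct$ blue, $t$ new & $1$ & $+2$ & $\ge1$\\
B$'$ & $ct$ blue, $t$ old & $1$ & $0$  & $\ge1$\\
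C    & $ct$ red, $t$ new  & $2$ & $-3$ & $\ge1$\\
C$'$ & $ct$ red, $t$ old  & $2$ & $-3$ & $\ge-1$
\end{tabular}
\medskip
\caption{The effect of a completed stage.}\label{tab:stages}
\end{table}

To verify the table, note that a stage of type A turns six $0$-ends into two
$1$-ends and four $2$-ends, so $D$ falls by $10$. Any other stage has used at
least three new vertices when it reaches (S3), and has left exactly one $0$-end
and no $2$-end on them. Up to this point $d$ has risen by $1$ and $D$ has fallen
by at least $5$, so $\sigma$ has not fallen. If $ct$ is blue, $D$ falls by a
further~$1$. If $ct$ is red, then $x$ and $t$ acquire weight $2$, so $D$ falls
by a further $6$ if $t$ is new and $4$ if $t$ is old. The edge $ct$ changes $d$
by the same amount as $D$, plus $2$ if $t$ is new.

\begin{lem}\label{lem:stages}
The following hold after any number of completed stages.
\begin{enumerate}
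\item We have $d\le2$ and $\sigma\ge0$. If $d>0$, then $\sigma\ge1$.
\item The position is tidy.
\item Either some strand is a single vertex of weight $1$, or all stages so far
have type~\textup{C}.
\end{enumerate}
\end{lem}

\begin{proof}
A stage starting with $d\le0$ has type A, B or C. A stage starting with
$d\in\{1,2\}$ has type A, B$'$ or C$'$. So (i) follows from
Table~\ref{tab:stages} by induction.

The red component created by a completed stage is either a $P_3$, which has only
one vertex of weight $1$, or an edge $cx$ with $c$ in the interior of a strand.
This gives~(ii).

A stage of type A leaves $c$ as a single-vertex strand of weight $1$, and a
stage of type B or B$'$ leaves $x$ as one. Later stages do not touch this
vertex. If none of these types occurs, then $d$ is never positive at the start
of a stage, so type C$'$ does not occur either. This gives~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P4}]
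The lower bound is in Proposition~\ref{prop:lower}. For the upper bound, Builder
plays stages until $\rho=m$, or until he needs a new vertex and $V$ has none
left. He stops at once when this happens, even in the middle of a stage.

\medskip\noindent\textbf{Case 1:} Builder stops with $\rho<m$.

He can afford another red edge, so it suffices to reach a position as in
Lemma~\ref{lem:one}. Let $d_0\le2$ be the value of $d$ at the start of the
unfinished stage.

If he stops in (S1), the vertices not used in earlier stages form at most one
strand. So the position is tidy and $D\le d_0+2\le4$. If $D=4$, then $d_0>0$, so
not all stages had type C, and Lemma~\ref{lem:stages}(iii) provides a strand
with two $1$-ends.

If he stops in (S2) or (S3), he discards $x$, which makes the position tidy.
In~(S2) we then have $D=d_0+2\le4$, and $c$ is a strand with two $1$-ends.
In~(S3) he needed a new vertex, so $d_0\le0$ and $D=d_0+3\le3$.

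\medskip\noindent\textbf{Case 2:} Builder stops with $\rho=m$.

Here $D=2n-5m-\sigma\le-\sigma$, and it suffices to reach a position as in
Lemma~\ref{lem:free}. If the last edge completed a stage, we are there already
by Lemma~\ref{lem:stages}. Otherwise the last edge is the red edge $cx$ of (S1).
The unfinished stage has removed the four $0$-ends at $c$ and $x$, so it has
lowered $\sigma$ by at most $1$. Hence $D\le1$, and only the edge $cx$ spoils
tidiness.

If an earlier stage left a single-vertex strand $y$ of weight $1$, Builder links
$y$ to both $c$ and $x$. The position becomes tidy and $D$ is unchanged. If not,
all the earlier stages had type C. Say there were $j$ of them, so that $m=2j+1$.
Since $m\ge2$ we have $j\ge1$, and so $\sigma\ge j-1\ge0$. Since $m$ is odd we
have $2n<5m$, and so $D\le-1$. Builder discards $x$ and obtains a tidy position
with $D\le1$.

\medskip
In both cases Builder finishes with $n-1$ blue edges and at most $m$ red edges,
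that is, within $\ceil{(7\ell+2)/5}$ rounds.
\end{proof}

\end{document}
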